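\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mc}{\mathcal}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hms}{\dot{H}^{-s}}
\newcommand{\emp}{\widehat{\mu}^N}
\renewcommand{\hat}{\widehat}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmq}[Thm]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of the Gaussian bound for the mean field limit of a collision model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ particles undergoing random isotropic collisions. Peyre proved
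a non-asymptotic Gaussian bound, at scale $N^{-1/2}$ in a homogeneous negative
Sobolev space, for the distance between their empirical measure and the
solution of the Boltzmann equation. We give a short, self-contained proof of
that bound with the same constants. There are two simplifications. Once the
Sobolev norm is written as an $L^2$ norm on the group of similarities, the
Lipschitz estimate for the collision kernel is a triangle inequality. The
fluctuations, both initial and dynamic, are controlled by applying the
convexity of $\cosh\sqrt{\cdot}$ to two points. The proof also halves the
dynamic part of the variance, and it gives the limiting Gaussian bound for
every initial law of finite energy.
\end{abstract}

\section*{Introduction}

Boltzmann's equation~\cite{Boltzmann} replaces the many colliding molecules of
a gas by a single distribution which evolves deterministically.
Kac~\cite{Kac} proposed to justify that replacement in a setting where
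positions are ignored and the colliding pairs are drawn at random. The
question then becomes a law of large numbers for the empirical measure of the
velocities, and one may ask how large the error is for a given number $N$ of
particles.

Peyre~\cite{Peyre} answered this for isotropic collisions at constant rate: in
a suitable Hilbert norm, the error at a fixed time has size $N^{-1/2}$ and
obeys an explicit bound of Gaussian type. His main result is
\cite[Theorem~6.1]{Peyre}.\footnote{Statement numbers refer to the version
of~\cite{Peyre} dated May 7, 2009.} Its proof rests on a commutation relation
between collisions and Riesz potentials, and on a supermartingale built from a
second order expansion of $\cosh\|\cdot\|$.

Our aim is to prove that theorem, restated below as Theorem~\ref{main}, by
simpler means. We keep Peyre's division into a dynamic estimate, a
contractivity estimate and an initial estimate, and we prove all three from
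the definitions. The argument needs no potential theory, no linearization of
the collision kernel, no Jacobian of a collision map and no second derivative.
Its main steps are Lemma~\ref{cosines} and Theorem~\ref{lipschitz}. What is
borrowed from earlier work is detailed in~\S\,\ref{older}.

We use the following notation.
\begin{itemize}
\item The dimension $d\geq2$ and the exponent $r\in(0,1)$ are fixed, and
$s=d/2+r$.
\item $n_0$ is a fixed unit vector of $\RR^d$, and $n$ is a uniformly
distributed random unit vector.
\item The \emph{energy} of a probability measure $\mu$ on $\RR^d$ is
$\frac12\int|v|^2\,\dd\mu(v)$. The set of probability measures of finite
energy is $\mc{P}$.
\item $\varphi_\eta(\xi)=\int e^{-i\xi\cdot v}\,\dd\eta(v)$ for a finite
signed measure $\eta$.
\item $e_1(t)=(e^t-1)/t$ and $e_2(t)=(e^t-1-t)/t^2=\sum_{j\geq0}t^j/(j+2)!$,
extended by continuity at $0$. Also $\kappa_-=\max(-\kappa,0)$.
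\end{itemize}

\section{The model}

\subsection{The particle system}

A collision turns two velocities $v,w\in\RR^d$ into
\begin{equation}\label{collision}
v'=\frac{v+w}{2}+\frac{|v-w|}{2}\,n,\qquad
w'=\frac{v+w}{2}-\frac{|v-w|}{2}\,n .
\end{equation}
The system consists of $N\geq2$ velocities $v_1,\dots,v_N$. Each ordered pair
$(i,j)$ collides at rate $1/(2N)$, with a fresh copy of $n$; nothing happens
if $i=j$. This is the ``Kac'' model of~\cite{Peyre}. The quantity
$K=\frac12\sum_i|v_i|^2$ is conserved. We write $\emp_t$ for the empirical
measure $N^{-1}\sum_i\delta_{v_i}$ at time $t$.

\subsection{The limit equation}

For $\mu\in\mc{P}$, let $G(\mu)$ be the common law of $v'$ and $w'$ when
$v,w,n$ are independent and $v,w$ have law $\mu$. The Boltzmann equation is
\begin{equation}\label{boltzmann}
\partial_t\mu_t=Q(\mu_t),\qquad Q(\mu)=G(\mu)-\mu .
\end{equation}
Let $\mu_0$ have energy $k$. The map $G$ preserves energy and is $2$-Lipschitz
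in total variation. Hence Picard iteration in
$\mu_t=e^{-t}\mu_0+\int_0^te^{u-t}G(\mu_u)\,\dd u$ gives a unique solution
among probability measures. It is $\mc{C}^1$ in total variation and its energy
is at most $k$ at all times.

\section{The homogeneous Sobolev norm}

With the normalization of~\cite{Peyre}, the norm of $\Hms$ is
\begin{equation}\label{norm}
\|\eta\|^2=(2\pi)^{-d}\int_{\RR^d}|\varphi_\eta(\xi)|^2\,|\xi|^{-d-2r}\,\dd\xi .
\end{equation}
We identify $\Hms$ with this weighted $L^2$ space, regarded as a real Hilbert
space. It contains the function $\min(1,|\xi|)$, because $0<r<1$. For
$\mu,\nu\in\mc{P}$ we have $|\varphi_{\mu-\nu}(\xi)|\leq C\min(1,|\xi|)$,
where $C$ depends only on a bound for the two energies. Therefore
$\mu-\nu\in\Hms$. By the same bound and dominated convergence,
$t\mapsto\mu_t-\delta_0$ is a $\mc{C}^1$ path in $\Hms$ with derivative
$Q(\mu_t)$. Rotating and dilating $\xi$ in~\eqref{norm} shows that
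\begin{equation}\label{dirac}
\|\delta_v-\delta_w\|=C_r|v-w|^r,\qquad C_r=\|\delta_{n_0}-\delta_0\| .
\end{equation}

We shall compute the norm by integrating over the linear similarities
$S=\rho R$, where $\rho>0$ and $R\in O(d)$. Equip them with the measure
\[
\dd m(S)=(2\pi)^{-d}\,|\mathbb{S}^{d-1}|\;\rho^{-1-2r}\,\dd\rho\,\dd R,
\]
where $\dd R$ is the Haar probability measure and $|\mathbb{S}^{d-1}|$ is the
area of the unit sphere.

\begin{Lem}\label{similarity}
Let $\eta=\mu-\nu$ with $\mu,\nu\in\mc{P}$. For every $x\in\RR^d$, the function
$S\mapsto\varphi_\eta(Sx)$ has norm $|x|^r\|\eta\|$ in $L^2(m)$.
\end{Lem}

\begin{proof}
If $|x|=1$, then $Rx$ is uniform on the sphere, and this is~\eqref{norm} in
polar coordinates. For any other $x\neq0$, take $\rho|x|$ as the radial
variable. For $x=0$, use $\varphi_\eta(0)=0$.
\end{proof}

\section{Dynamic control}

\subsection{Jump processes in a Hilbert space}

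Let $H$ be a real Hilbert space and put $\U(x)=2\cosh\|x\|$. This is a power
series in $\|x\|^2$. Its gradient $\nabla\U(x)=2x\sinh(\|x\|)/\|x\|$ is a
nonnegative multiple of $x$.

\begin{Lem}\label{cosines}
For all $x,h\in H$,
\[
\U(x+h)\leq\U(x)+\langle\nabla\U(x),h\rangle+\|h\|^2e_2(\|h\|)\,\U(x).
\]
\end{Lem}

\begin{proof}
Write $\alpha=\|x\|$, $\beta=\|h\|$ and $\langle x,h\rangle=\tau\alpha\beta$
with $|\tau|\leq1$. Then
\[
\|x+h\|^2=\tfrac{1+\tau}{2}\,(\alpha+\beta)^2+\tfrac{1-\tau}{2}\,(\alpha-\beta)^2 .
\]
The function $\cosh\sqrt t=\sum_jt^j/(2j)!$ is convex on $[0,\infty)$, so
\begin{align*}
\cosh\|x+h\|&\leq\cosh\alpha\cosh\beta+\tau\sinh\alpha\sinh\beta\\
&\leq(e^\beta-\beta)\cosh\alpha+\tau\beta\sinh\alpha .
\end{align*}
The second line uses
$\tau\sinh\alpha\,(\sinh\beta-\beta)\leq\cosh\alpha\,(\sinh\beta-\beta)$.
Multiplying by $2$ gives the claim.
\end{proof}

Let $b:D\to H$ be defined on a subset $D$ of $H$, and let $(X_t)$ be a
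$\mc{C}^1$ path in $D$ with $\partial_tX_t=b(X_t)$. Let $(\hat X_t)$ be a
Markov process whose states lie in $D$ and which jumps from $x$ to $x+h$ at
rate $q(x,\dd h)$, the total rate being bounded. Its generator is
$\mc{L}f(x)=\int[f(x+h)-f(x)]\,q(x,\dd h)$.

\begin{Thm}\label{dynamic}
Suppose that, for some $\kappa\in\RR$,
\begin{equation}\label{contract}
\langle b(x)-b(x'),x-x'\rangle\leq-\kappa\|x-x'\|^2\qquad(x,x'\in D).
\end{equation}
Suppose also that all jumps have norm at most $L$ and that, at each state $x$
of the process,
\[
\int h\,q(x,\dd h)=b(x),\qquad\int\|h\|^2\,q(x,\dd h)\leq V .
\]
Then, for all $T\geq0$ and $\lambda>0$,
\begin{multline*}
\EE\big[\U\big(\lambda(\hat X_T-X_T)\big)\,\big|\,\hat X_0\big]\\
\leq\U\big(\lambda e^{-\kappa T}(\hat X_0-X_0)\big)\,
\exp\Big(\lambda^2e_2(\lambda e^{\kappa_-T}L)\,e_1(-2\kappa T)\,VT\Big).
\end{multline*}
\end{Thm}

\begin{proof}
For $t\in[0,T]$ put $\lambda_t=\lambda e^{\kappa(t-T)}\leq\lambda e^{\kappa_-T}$
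and $g(t)=\lambda_t^2\,e_2(\lambda e^{\kappa_-T}L)\,V$. Let $F(t,x)=\U(y)$,
where $y=\lambda_t(x-X_t)$. The chain rule and Lemma~\ref{cosines} give
respectively
\begin{align*}
\partial_tF&=\lambda_t\big\langle\nabla\U(y),\ \kappa(x-X_t)-b(X_t)\big\rangle,\\
\mc{L}F&\leq\lambda_t\big\langle\nabla\U(y),\ b(x)\big\rangle+g(t)F .
\end{align*}
Since $\nabla\U(y)$ is a nonnegative multiple of $x-X_t$, the two scalar
products have a nonpositive sum by~\eqref{contract}. Thus
\begin{equation}\label{generator}
(\partial_t+\mc{L})F\leq gF .
\end{equation}
Fix $\hat X_0$ and let $f(t)=\EE F(t,\hat X_t)$. By Kolmogorov's forward
equation, $f'\leq gf$. All terms are integrable, because the jumps are bounded
and their number is dominated by a Poisson variable. Hence
$f(T)\leq f(0)\exp\int_0^Tg$. Finally
$\int_0^T\lambda_t^2\,\dd t=\lambda^2Te_1(-2\kappa T)$.
\end{proof}

\begin{Rmq}
Our model has bounded rates, but the proof does not depend on this. In general
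the generator reads
\[
\mc{L}f(x)=\langle\nabla f(x),b(x)\rangle
+\int\big[f(x+h)-f(x)-\langle\nabla f(x),h\rangle\big]\,q(x,\dd h).
\]
Lemma~\ref{cosines} bounds precisely this integrand, so~\eqref{generator} is
unchanged. For a solution of the local martingale problem for
$\partial_t+\mc{L}$, the process $e^{-\int_0^tg}F(t,\hat X_t)$ is then a
nonnegative local supermartingale, and Fatou's lemma gives the same
conclusion. This recovers the abstract result \cite[Theorem~3.3]{Peyre}, with
$e^{\kappa_-T}$ in place of $e^{2\kappa_-T}$.
\end{Rmq}

\subsection{Application to the particle system}\label{application}

Take $H=\Hms$, $D=\mc{P}-\delta_0$, $b(\mu-\delta_0)=Q(\mu)$,
$X_t=\mu_t-\delta_0$ and $\hat X_t=\emp_t-\delta_0$. A collision of $v$ and $w$
makes $\hat X$ jump by $\Delta(v,w)/N$, where
\[
\Delta(v,w)=\delta_{v'}+\delta_{w'}-\delta_v-\delta_w .
\]
The drift is $(2N^2)^{-1}\sum_{i,j}\EE\,\Delta(v_i,v_j)=Q(\emp)$, as required.
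For $k_1>0$, set
\begin{equation}\label{omega}
\omega=(2^{1-r}-1)\,2^{1+2r}\,C_r^2\,k_1^r .
\end{equation}

\begin{Lem}\label{jumps}
On the invariant set of states $\{K\leq Nk_1\}$, one can take
$L=\sqrt\omega\,N^{r/2-1}$ and $V=\omega/(2N)$.
\end{Lem}

\begin{proof}
For a quadrilateral $x_1x_2x_3x_4$ in a Hilbert space, expanding shows that
$\|x_1-x_2+x_3-x_4\|^2$ is the sum of the squared sides minus the sum of the
squared diagonals. In $\RR^d$, the points $v,v',w,w'$ form a rectangle, with
diagonal $u=|v-w|$ and sides $u_1,u_2$ such that $u_1^2+u_2^2=u^2$.
By~\eqref{dirac} and the concavity of $t\mapsto t^r$,
\[
\|\Delta(v,w)\|^2=2C_r^2\,(u_1^{2r}+u_2^{2r}-u^{2r})
\leq2(2^{1-r}-1)\,C_r^2\,u^{2r}=\omega\Big(\frac{u^2}{4k_1}\Big)^r .
\]
Now $|v_i-v_j|^2\leq4K\leq4Nk_1$, which gives $L$. Also
$N^{-2}\sum_{i,j}|v_i-v_j|^2\leq4K/N\leq4k_1$. By concavity again,
$(2N^3)^{-1}\sum_{i,j}\EE\|\Delta(v_i,v_j)\|^2\leq\omega/(2N)$.
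\end{proof}

\section{Contractivity of the collision kernel}

It remains to check~\eqref{contract}. Put $n_\pm=(n_0\pm n)/2$ and
\begin{equation}\label{kappa}
\kappa=1-\EE\big[\,|n_+|^r+|n_-|^r\big].
\end{equation}
If $\theta$ is the angle between $n_0$ and $n$, then $|n_+|=\cos(\theta/2)$ and
$|n_-|=\sin(\theta/2)$, so $\kappa<0$. These two lengths have the same law, and
$\theta$ has density proportional to $(\sin\theta)^{d-2}$. Thus
\[
\kappa=1-\frac{\Gamma(d-1)}{2^{d-3}\,\Gamma((d-1)/2)^2}
\int_0^\pi\sin(\theta/2)^r(\sin\theta)^{d-2}\,\dd\theta,
\]
which is the constant of~\cite[Theorem~6.1]{Peyre}.

\begin{Thm}\label{lipschitz}
For $\mu,\nu\in\mc{P}$, one has $\|G(\mu)-G(\nu)\|\leq(1-\kappa)\|\mu-\nu\|$.
Consequently $\langle Q(\mu)-Q(\nu),\mu-\nu\rangle\leq-\kappa\|\mu-\nu\|^2$.
\end{Thm}

\begin{proof}
Fix $v$, $w$ and a similarity $S=\rho R$. The variables $|v-w|\,(Sn_0)\cdot n$
and $(Sn)\cdot(v-w)$ both have the law of $\rho\,|v-w|\;n_0\cdot n$.
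By~\eqref{collision}, $(Sn_0)\cdot v'$ therefore has the law of
$(Sn_+)\cdot v+(Sn_-)\cdot w$. Integrating in $v$ and $w$ gives Bobylev's
formula
\[
\varphi_{G(\mu)}(Sn_0)=\EE\big[\varphi_\mu(Sn_+)\,\varphi_\mu(Sn_-)\big].
\]
Subtract the same formula for $\nu$. Characteristic functions are bounded by
$1$, so
\[
\big|\varphi_{G(\mu)-G(\nu)}(Sn_0)\big|
\leq\EE\big[\,|\varphi_{\mu-\nu}(Sn_+)|+|\varphi_{\mu-\nu}(Sn_-)|\,\big].
\]
Take norms in $L^2(m)$. By Minkowski's inequality and Lemma~\ref{similarity},
\[
\|G(\mu)-G(\nu)\|\leq\EE\big[\,|n_+|^r+|n_-|^r\big]\,\|\mu-\nu\| .
\]
The second assertion follows from $Q(\mu)=G(\mu)-\mu$ and the Cauchy--Schwarz
inequality.
\end{proof}

\begin{Rmq}
The same proof covers the other Maxwellian kernels. Fix an angle $\theta$ and
write $u=v-w$. In~\eqref{collision}, take $n$ uniform among the unit vectors at
angle $\theta$ from $u$; in $n_\pm$, take it uniform at angle $\theta$ from
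$n_0$. With $\xi=Sn_0$, the two variables compared at the start of the proof
both have the law of
\[
\cos\theta\;\xi\cdot u+\zeta\sin\theta\,\sqrt{|\xi|^2|u|^2-(\xi\cdot u)^2},
\]
where $\zeta$ is a coordinate of a uniform unit vector of $\RR^{d-1}$. So the
laws of $v'$ and $w'$ are Lipschitz functions of $\mu$, with constant
$\cos(\theta/2)^r+\sin(\theta/2)^r$. Integrating against the angular measure
$\bar\gamma$ of the kernel gives the value
$\kappa=\int[1-\cos(\theta/2)^r-\sin(\theta/2)^r]\,\dd\bar\gamma(\theta)$ of
\cite[Theorem~4.8]{Peyre}, whenever it is finite.
\end{Rmq}

\section{Initial value}

From now on, the initial velocities $v_1,\dots,v_N$ are independent with law
$\mu_0$. Fix $a>0$ such that
\begin{equation}\label{moment}
\int e^{a|v|^r\,C_r}\,\dd\mu_0(v)<\infty .
\end{equation}
In~\cite[Theorem~6.1]{Peyre}, $\mu_0$ has an exponential moment of every order
$r'<1$. Taking $r'>r$ shows that~\eqref{moment} then holds for all $a$. Put
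\begin{equation}\label{sigma}
Z=\|\delta_{v_1}-\mu_0\|,\qquad\sigma^2=\EE Z^2,\qquad
A_0=\EE\big[e^{aZ}-1-aZ\big].
\end{equation}
Both expectations are finite, since $Z\leq C_r|v_1|^r+\|\delta_0-\mu_0\|$.

\begin{Thm}\label{initial}
For $0<\lambda\leq aN$,
\[
\ln\EE\,\U\big(\lambda(\emp_0-\mu_0)\big)
\leq\ln2+\frac{\lambda^2\sigma^2}{2N}+\frac{\lambda^3A_0}{N^2a^3}.
\]
\end{Thm}

\begin{proof}
The vector $\lambda(\emp_0-\mu_0)$ is the sum of the independent centered
vectors $h_i=\lambda(\delta_{v_i}-\mu_0)/N$. By Lemma~\ref{cosines}, adding one
of them multiplies the expectation of $\U$ by at most
$1+\EE[\|h_1\|^2e_2(\|h_1\|)]$. As $\U(0)=2$, the left-hand side is at most
$\ln2+\lambda^2N^{-1}\EE[Z^2e_2(\lambda Z/N)]$. The power series of $e_2$ shows
that $e_2(\tau t)\leq\frac12+\tau e_2(t)$ for $\tau\in[0,1]$ and $t\geq0$.
Apply this with $\tau=\lambda/(aN)$ and $t=aZ$.
\end{proof}

\section{Discussion}

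\subsection{The synthetic result}

\begin{Thm}[Peyre]\label{main}
Let $\mu_0$ have energy $k$, let $a>0$ satisfy~\eqref{moment}, and let $k_1>k$.
Define $\omega$, $\kappa$, $\sigma^2$ by~\eqref{omega}, \eqref{kappa},
\eqref{sigma}, and put
\[
\ell=\sqrt{2\omega}=2^{1+r}\sqrt{2^{1-r}-1}\;C_r\,k_1^{r/2}.
\]
There is an explicit constant $A$, depending only on $a$, $\mu_0$, $d$ and $r$,
such that for all $N\geq2$, $T>0$ and $0<\lambda\leq ae^{-|\kappa|T}N$,
\begin{multline}\label{bound}
\ln\EE\big[\1_{K\leq Nk_1}\,\U\big(\lambda(\emp_T-\mu_T)\big)\big]
\leq\ln2+\frac{e^{2|\kappa|T}\lambda^2\sigma^2}{2N}
+\frac{e^{2|\kappa|T}\lambda^3A}{N^2a^3}\\
+\frac{\lambda^2\omega T}{N}\,e_1(2|\kappa|T)\,
e_2\big(\lambda e^{2|\kappa|T}\ell N^{r/2-1}\big).
\end{multline}
\end{Thm}

\begin{proof}
Write $z=e^{|\kappa|T}$. The event $\{K\leq Nk_1\}$ is determined by $\emp_0$.
On that event Theorem~\ref{dynamic} applies, by Lemma~\ref{jumps} and
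Theorem~\ref{lipschitz}. Take expectations, drop the indicator on the right,
and use Theorem~\ref{initial} with $\lambda z$ in place of $\lambda$. The
left-hand side of~\eqref{bound} is then at most
\begin{equation}\label{direct}
\ln2+\frac{z^2\lambda^2\sigma^2}{2N}+\frac{z^3\lambda^3A_0}{N^2a^3}
+\frac{\lambda^2\omega T}{2N}\,e_1(2|\kappa|T)\,
e_2\big(\lambda z\sqrt\omega\,N^{r/2-1}\big).
\end{equation}

We still have to replace $z^3A_0$ by $z^2A$. If $k=0$, then $A_0=0$ and we take
$A=0$. Otherwise let $c>0$ be the value of $a^3\omega\ell/(24|\kappa|)$ at
$k_1=k$; this expression increases with $k_1$. Call $B$ the last term
of~\eqref{bound}. The last term of~\eqref{direct} is at most $B/2$. Since
$e_2(t)\geq t/6$ and $Te_1(2|\kappa|T)=(z^2-1)/(2|\kappa|)$, the unused half
satisfies
\[
\frac B2\geq\frac{z^2\lambda^3}{N^2a^3}\,c\,(z^2-1).
\]
So it suffices that $zA_0\leq A+c(z^2-1)$ for all $z\geq1$. This holds with
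$A=A_0+A_0^2/(4c)$, because $A_0(z-1)\leq A_0^2/(4c)+c(z-1)^2$.
\end{proof}

\begin{Rmq}
Combining the separate estimates of~\cite{Peyre} also produces
$e^{3|\kappa|T}$ in the cubic term, whereas the theorem is printed there with
$e^{2|\kappa|T}$. The second paragraph of our proof serves only to recover the
printed form.
\end{Rmq}

The two corollaries of~\cite[\S\,6.1]{Peyre} follow, with $\omega/2$ in place
of $\omega$.

\begin{Cor}\label{gauss}
Put $\sigma_T^2=e^{2|\kappa|T}\sigma^2+\frac12e_1(2|\kappa|T)\,\omega T$. For
all $x,y\geq0$,
\begin{gather*}
\limsup_{N\to\infty}\,\ln\EE\big[\1_{K\leq Nk_1}\,
\U\big(yN^{1/2}(\emp_T-\mu_T)\big)\big]\leq\ln2+\frac{\sigma_T^2y^2}{2},\\
\limsup_{N\to\infty}\,\PP\big(\|\emp_T-\mu_T\|\geq xN^{-1/2}\big)
\leq2\exp\Big(-\frac{x^2}{2\sigma_T^2}\Big).
\end{gather*}
\end{Cor}

\begin{proof}
Take $\lambda=yN^{1/2}$ in~\eqref{direct}. The cubic term and the argument of
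$e_2$ tend to $0$, which gives the first line. By the law of large numbers,
$\PP(K>Nk_1)\to0$. The second line follows from Markov's inequality with
$y=x/\sigma_T^2$.
\end{proof}

\subsection{Comparison to earlier proofs}\label{older}

Theorem~\ref{main}, the choice of $\Hms$ and the functional
$\U(\lambda_t(\hat X_t-X_t))$ all come from~\cite{Peyre}. The present proof
differs in how the estimates are obtained.

For contractivity, Peyre linearizes the kernel at a Dirac mass and transfers
the problem to $L^2$ by a Riesz potential. He proves that this potential
commutes with collisions up to a factor, by averaging over rotations when $d$
is even and by a computation with singular kernels when $d$ is odd. He then
bounds an auxiliary Markov operator. Lemma~\ref{similarity} and
Theorem~\ref{lipschitz} replace this whole chain, namely his Lemmas~2.4, 4.1,
4.3, 4.5 and Corollary~4.7. They are closest in spirit to his argument for even
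$d$.

The Fourier formula for $G$ is due to Bobylev~\cite{Bobylev}. Bounding one of
its factors by $1$ is a standard step for the distances
$\sup_\xi|\varphi_{\mu-\nu}(\xi)|/|\xi|^\alpha$; see Toscani and
Villani~\cite{TV}, and Cannone and Karch~\cite{CK}, where the same angular
integral appears as a growth rate. The closest later work is that of Mischler
and Mouhot \cite[Lemma~4.7]{MM1}, who prove stability in $\Hms$ for cutoff
Maxwell molecules and obtain a rate $N^{-1/2}$ for marginals. The customary way
of using Bobylev's formula in $L^2$ goes through the changes of variables
$\xi\mapsto(\xi\pm|\xi|n)/2$ and their Jacobians, as in~\cite{ADVW}. Writing
$\xi=Sn_0$ removes that step: the new frequencies are $Sn_\pm$, and $n_\pm$ do
not depend on $S$. It also produces the constant~\eqref{kappa} directly. A plain
Cauchy--Schwarz inequality in $n$ would give $2(\EE|n_+|^{2r})^{1/2}$ instead
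of $2\,\EE|n_+|^r$, which is too large for Theorem~\ref{main}.

As for fluctuations, the averaged form of Lemma~\ref{cosines} is in Pinelis
\cite[proof of Theorem~3.2]{Pinelis}, and the resulting bound for independent
sums goes back to Pinelis and Sakhanenko~\cite{PS}. The proofs
in~\cite{Pinelis}, in \cite[Lemma~3.4]{Peyre} and, recently, in
\cite[Appendix~B.1]{NN} bound the second derivative of $\U$ and integrate
Taylor's remainder. We use convexity instead. The idea of reducing a radial
potential to collinear increments is known in online learning~\cite{MO,OP}, and
we do not claim it. Because Lemma~\ref{cosines} holds pointwise, it can be
integrated against the jump kernel, which removes the small-time expansions
of~\cite{Peyre}. The identity used in Lemma~\ref{jumps} is Euler's
quadrilateral identity; a weaker form of that jump bound is left as an exercise
in~\cite{Peyre}.

For bounds uniform in time and for hard spheres, in other distances, we refer
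to Mischler and Mouhot~\cite{MM2}, Norris~\cite{Norris} and
Heydecker~\cite{Heydecker}. Our argument does not address those questions.

\subsection{Going further}

Corollary~\ref{gauss} holds for every $\mu_0\in\mc{P}$, without any exponential
moment. Indeed, for $M>0$ and all $x,h\in H$,
\[
\1_{\|h\|\leq M}\,\U(x+h)
\leq\U(x)+\langle\nabla\U(x),h\rangle+\|h\|^2e_2(M)\,\U(x).
\]
If $\|h\|\leq M$, this follows from Lemma~\ref{cosines}. Otherwise it holds
because $\|\nabla\U\|\leq\U$, so that the right-hand side is at least
$(1-\|h\|+\|h\|^2/2)\,\U(x)>0$.

On $\{K\leq Nk_1\}$, formula~\eqref{dirac} gives
$\|\delta_{v_i}-\mu_0\|\leq2C_r(2Nk_1)^{r/2}$ for every $i$. So each $h_i$ in
the proof of Theorem~\ref{initial} has norm at most
$M=2\lambda C_r(2k_1)^{r/2}N^{r/2-1}$. Adding the $h_i$ one at a time, each with
its factor $\1_{\|h_i\|\leq M}$, we obtain for all $\lambda>0$
\[
\ln\EE\big[\1_{K\leq Nk_1}\,\U\big(\lambda(\emp_0-\mu_0)\big)\big]
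\leq\ln2+\frac{\lambda^2\sigma^2}{N}\,
e_2\big(2\lambda C_r(2k_1)^{r/2}N^{r/2-1}\big).
\]
Keep the indicator in the proof of Theorem~\ref{main}. This bound, taken at
$\lambda z$, then replaces the first three terms of~\eqref{direct}. For
$\lambda=yN^{1/2}$ it has the same limit as they do, so the proof of
Corollary~\ref{gauss} applies unchanged.

\end{document}
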